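\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\re}{\mathrm{Re}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newenvironment{reminder}[1]{\par\bigskip\noindent{\bf Reminder of #1. }\em}{\par\smallskip}

\title{On Gowers Norms, Subspaces, and Stabilizer States:\\
{\normalsize The Exponent of Exhaustive Search Is Optimal under SETH}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gowers $U^k$ norm of a function on an abelian group of order $N$ is an average over $N^{k+1}$ cubes. The fast Fourier transform computes it in about $N^{k-1}$ time. For counting $k$-cliques, algebraic methods save a constant \emph{fraction} of the exponent. Can they do the same for Gowers norms?

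We show that they cannot, unless the Strong Exponential Time Hypothesis fails. Computing the $U^k$ norm of a Boolean function requires $N^{(1-o(1))k}$ time as $k$ grows. This holds over $\F_2^n$, over $\Z_N$, and over every other constructible family of abelian groups without large gaps in their orders.

The proof stores almost all variables of a sparse formula in almost all cells of a matrix, in such a way that each clause can be read off a single sum of rows. The same layout determines the leading constant in the exponent of two more problems. Finding a $k$-dimensional subspace inside a subset of $\F_2^n$ (the critical problem of Crapo and Rota) requires $2^{(1-o(1))k(n-k)}$ time. Minimizing an observable over $n$-qubit stabilizer states, and testing membership in the stabilizer polytope, require $2^{(1/2-o(1))n^2}$ time; the previous bound was $2^{\Omega(n^2)}$. Exhaustive search matches all of these bounds.
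\end{abstract}

\section{Introduction}

Uniformity norms were introduced by Gowers in his proof of Szemer\'edi's theorem~\cite{Gow01}, and they are now a standard measure of pseudorandomness in additive combinatorics and complexity theory. Let $G$ be an abelian group of order $N$. For $h_1,\ldots,h_k\in G$ and $I\subseteq[k]$, write $h_I=\sum_{i\in I}h_i$. The $U^k$ norm of a real function $f$ on $G$ is defined by
\[
N^{k+1}\,\|f\|_{U^k}^{2^k}\;=\;S_k(f)\;:=\;\sum_{x,h_1,\ldots,h_k\in G}\ \prod_{I\subseteq[k]}f(x+h_I).
\]
For the indicator of a set, $S_k$ counts the $k$-dimensional Hilbert cubes in the set, degenerate ones included. For a $\pm1$-valued function on $\F_2^n$, it determines the acceptance probability of the standard test for degree less than $k$ (cf.~\cite{AKKLR05}). By \emph{computing the norm} we mean computing the integer $S_k(f)$ from the table of a Boolean function $f$.\footnote{Groups are given as products of cyclic groups, and logarithms are base $2$. When $k$ is fixed, implicit constants may depend on it.}

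The sum $S_2$ takes one convolution, and $S_k(f)=\sum_h S_{k-1}(f(\cdot)f(\cdot+h))$. So the norm can be computed in $\tilde O(N^{k-1})$ time for each $k\geq2$. For large $k$ this is hardly better than the definition. Two other well-studied problems are in the same position.

\begin{center}
\begin{tabular}{l|l|l}
{\bf Problem} & {\bf Objects enumerated} & {\bf Running time}\\
\hline
Gowers $U^k$ norm & cubes in $G$ & $\tilde O(N^{k-1})$\\
Subspace Detection & $k$-dimensional subspaces of $\F_2^n$ & $2^{k(n-k)+O(n)}$\\
Stabilizer Minimization & $n$-qubit stabilizer states & $2^{n^2/2+O(n)}$
\end{tabular}
\end{center}

In \emph{Subspace Detection} we are given $A\subseteq\F_2^n\setminus\{0\}$ and ask whether $A\cup\{0\}$ contains a linear subspace of dimension $k$. Equivalently, we ask for $c=n-k$ linear forms with no common zero outside $A\cup\{0\}$. This is the \emph{critical problem} of Crapo and Rota~\cite{CR70}, which includes the existence of linear codes with given parameters and the $2^c$-colorability of graphs. In \emph{Stabilizer Minimization} we are given a Hermitian $2^n\times2^n$ matrix $W$ and ask for the minimum of $\langle s|W|s\rangle$ over all stabilizer states $s$. This is linear optimization over the stabilizer polytope, the set of quantum states without ``magic.''

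{\bf Can the leading constant in any of these exponents be reduced?} Nearby problems give reason to hope so. Cliques of size $k$ can be counted in $N^{\omega k/3+O(1)}$ time~\cite{NP85}, where $\omega<3$ is the matrix multiplication exponent. The graph coloring case of the critical problem takes only $2^n\poly(n)$ time, for every $c$~\cite{BHK09}. More recently, 3SUM was solved in truly subquadratic time~\cite{AV26}, and so was the detection of $4$-term progressions in subsets of $[N]$ (see~\cite[Section 1.2]{DPS26} for references).

The known lower bounds leave room for such savings. Bj\"orklund and Kaski~\cite{BK21} used the counting version of the critical problem to rule out $n^{o(n)}$-time algorithms for the Tutte polynomial of a binary matroid, under the counting Exponential Time Hypothesis. Leone, Eisert, and Oliviero~\cite{LEO26} proved that Stabilizer Minimization and membership in the stabilizer polytope need $2^{\Omega(n^2)}$ time under the Exponential Time Hypothesis. Neither result specifies the constant in the exponent. For Gowers norms of an explicitly given function, we know of no earlier lower bound.

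\subsection{Optimal Exponents for Gowers Norms and Subspaces}

We answer the question negatively for all three problems, under the following hypothesis.

\begin{conjecture}[Strong Exponential Time Hypothesis (SETH)~\cite{IP01,CIP09}]
For each $\eps>0$ there is a clause width $w$ for which $w$-SAT on $\nu$ variables has no $O(2^{(1-\eps)\nu})$-time algorithm.
\end{conjecture}

Our reductions are deterministic. They also give lower bounds for randomized algorithms if SETH is assumed for such algorithms.

To see the difficulty, write $h_1,\ldots,h_k\in\F_2^m$ as the rows of a matrix. A tight reduction must fit nearly $km$ Boolean variables into this matrix, so it cannot afford a second copy of each variable. On the other hand, the input only lets us test \emph{sums of rows}. If a clause has variables in several rows, adding those rows mixes each of its variables with unrelated ones from the same column. Our main tool says that a vanishing fraction of zeros is enough to remove this interference, for all clauses at once.

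\begin{lemma}[Diagonal Layout]\label{layout}
For all $D\geq1$ and $\delta>0$ there is a $T$ with the following property. Given $k,m\geq T$ and a graph with at most $km$ vertices and maximum degree at most $D$, we can in $\poly(km)$ time discard at most $\delta km$ vertices and place the others in distinct cells $(r(v),c(v))$ of a $k\times m$ array, so that the cell $(r(u),c(v))$ is empty whenever the placed vertices $u$ and $v$ are adjacent.
\end{lemma}

In particular, adjacent vertices use different rows and different columns, and every clique occupies the diagonal of an otherwise empty square submatrix.

Call a family of abelian groups \emph{dense} if, given $\ell$, we can find in $O(4^\ell)$ time a member $G$ with $\ell\leq\log|G|\leq(1+o(1))\ell$. Examples are the groups $\F_p^n$ for a fixed $p$, the cyclic groups, and the groups of prime order. A \emph{rooted $k$-cube} in a set $A\subseteq G\setminus\{0\}$ is a tuple $h_1,\ldots,h_k$ with $h_I\in A$ for every nonempty $I\subseteq[k]$.

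\begin{theorem}[Hardness of Gowers Norms]\label{gowers}
Assume SETH. For every $\eps>0$ there is a $k_0$ such that, for every fixed $k\geq k_0$ and every dense family of groups, the $U^k$ norm cannot be computed in $O(N^{(1-\eps)k})$ time. This holds for $\{0,1\}$-valued functions and for $\{-1,1\}$-valued functions. The same bound holds for detecting a rooted $k$-cube.
\end{theorem}

For subspaces we can let the dimension vary. Call a function $k(n)$ \emph{regular} if it is computable in $\poly(n)$ time and both $k(n)$ and $n-k(n)$ are nondecreasing.

\begin{theorem}[Hardness of the Critical Problem]\label{subspace}
Assume SETH. For every $\eps>0$ there is a $T$ such that, for every regular $k=k(n)$ with $T\leq k\leq n-T$ for all large $n$, Subspace Detection cannot be solved in $O(2^{(1-\eps)k(n-k)})$ time.
\end{theorem}

At $k=\lfloor n/2\rfloor$ the complexity is therefore $2^{(1/4\pm o(1))n^2}$. At a large constant codimension $c$ the bound is $2^{(1-\eps)cn}$, so the $2^n$ algorithm for graph coloring has no analogue for binary matroids.

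\paragraph{Hardness for Stabilizer States.} A symmetric form of the layout stores the variables in the adjacency matrix of a graph state. The use of graph states to carry a formula comes from~\cite{LEO26}, whose reduction encodes about $n^2/8$ variables of 3-SAT in $n$ qubits. Ours encodes $(1/2-o(1))n^2$ variables, with any constant clause width.

\begin{theorem}[Hardness of Stabilizer Problems]\label{stab}
Assume SETH and let $\eps>0$. None of the following tasks on $n$ qubits can be done in $2^{(1/2-\eps)n^2}L^{O(1)}$ time, where $L$ is the input length.
\begin{enumerate}
\item Decide whether a Hermitian matrix $W$ has $\langle s|W|s\rangle\geq0$ for every stabilizer state $s$.
\item Approximate $\max_s\langle s|\rho|s\rangle$ within $8^{-n}$, where $\rho$ is a density matrix and $s$ ranges over stabilizer states.
\item Decide whether a density matrix is a mixture of stabilizer states.
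\end{enumerate}
\end{theorem}

There are $2^{n^2/2+O(n)}$ stabilizer states~\cite{AG04}. Enumerating them solves the first two tasks, and combining the enumeration with the ellipsoid method~\cite{GLS88} solves the third. So the constant $1/2$ is exact. Our bounds are collected below.

\begin{center}
\begin{tabular}{l|l|l}
{\bf Problem} & {\bf Lower bound under SETH} & {\bf Limit}\\
\hline
Gowers $U^k$ norm & $N^{(1-o(1))k}$ & $k\to\infty$\\
Subspace Detection & $2^{(1-o(1))k(n-k)}$ & $\min(k,n-k)\to\infty$\\
Stabilizer Minimization & $2^{(1/2-o(1))n^2}$ & $n\to\infty$
\end{tabular}
\end{center}

These results concern exact or high-precision computation. For fixed $k$, sampling estimates the norm of a bounded function to constant additive error with a constant number of queries. Theorem~\ref{gowers} also says nothing about any particular small $k$.

\section{A Diagonal Layout for Sparse Formulas}

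We derive Lemma~\ref{layout} from a more general labeling theorem, which we use again in Section~\ref{sec:stab}. The plan is to give each row and each column a subset of $[t]$ as its \emph{type}, for a constant $t$, and to keep a cell empty when its two types are disjoint. Few cells are lost, because random subsets of a large enough set usually intersect. Each vertex must then choose a row type and a column type. Neighbors must choose disjoint types, and yet the choices must be spread over the array as evenly as independent random choices would be.

\begin{theorem}\label{labels}
Fix $D,t\geq1$ and put $p=2^{-D-2}$. Let $\mu$ be the distribution on subsets of $[t]$ that includes each element independently with probability $p$. Given a graph with $\nu$ vertices and maximum degree at most $D$, we can in deterministic polynomial time label each vertex $v$ with a pair of sets $\alpha(v),\beta(v)\subseteq[t]$ so that:
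\begin{enumerate}
\item[(a)] if $u$ and $v$ are adjacent, then $\alpha(u)\cup\beta(u)$ is disjoint from $\alpha(v)\cup\beta(v)$;
\item[(b)] the numbers $\nu_{\alpha,\beta}$ of vertices with label $(\alpha,\beta)$ satisfy
\[
\sum_{\alpha,\beta}\big|\nu_{\alpha,\beta}-\mu(\alpha)\mu(\beta)\nu\big|\;\leq\;2^t(D+1)\sqrt{\nu}.
\]
\end{enumerate}
\end{theorem}

That bounded-degree graphs embed almost perfectly into dense random-like hosts is a familiar phenomenon; see Alon and F\"uredi~\cite{AF92}. For our host there is a short direct argument. It uses locally sampled independent sets, as in Luby's algorithm~\cite{Lub86}.

\begin{proof}
We first choose the labels at random, treating the elements $j\in[t]$ independently. Every vertex tosses a fair coin for $j$. Call $v$ \emph{free} if its coin shows heads and the coins of all its neighbors show tails. This has probability $\pi_v=2^{-1-\deg v}\geq2p$. Independently, $v$ draws one of four instructions:
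\begin{itemize}
\item put $j$ in both $\alpha(v)$ and $\beta(v)$, with probability $p^2/\pi_v$;
\item put $j$ in $\alpha(v)$ only, with probability $p(1-p)/\pi_v$;
\item put $j$ in $\beta(v)$ only, with probability $p(1-p)/\pi_v$;
\item put $j$ in neither, with the remaining probability.
\end{itemize}
The first three probabilities add up to $(2p-p^2)/\pi_v\leq1$. A free vertex follows its instruction, and any other vertex puts $j$ in neither set. Adjacent vertices are never both free, so (a) always holds. The label of each vertex has distribution exactly $\mu\times\mu$.

Let $\Phi=\sum_{\alpha,\beta}(\nu_{\alpha,\beta}-\mu(\alpha)\mu(\beta)\nu)^2$, and let $X_{v,\alpha,\beta}$ indicate that $v$ gets label $(\alpha,\beta)$. Then
\[
\mathbb{E}[\Phi]=\sum_{u,v}\ \sum_{\alpha,\beta}\mathrm{Cov}(X_{u,\alpha,\beta},X_{v,\alpha,\beta}).
\]
Call the coins and instructions of a vertex its \emph{seed}. A label depends only on the seeds of the vertex and its neighbors. Hence the inner sum is zero when $u$ and $v$ are at distance more than two. Otherwise it is at most the probability that $u$ and $v$ get equal labels, which is at most $1$. It follows that $\mathbb{E}[\Phi]\leq(D+1)^2\nu$.

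To remove the randomness, note that a seed has constantly many possible values, and that $\Phi$ expands into $O(\nu^2)$ terms, each depending on at most $2(D+1)$ seeds. So its conditional expectations can be computed exactly in polynomial time. Fix the seeds one at a time without increasing the conditional expectation. We end with $\Phi\leq(D+1)^2\nu$. There are $4^t$ labels, so (b) follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{reminder}{Lemma~\ref{layout}}
For $k,m\geq T(D,\delta)$, all but $\delta km$ vertices of a graph with at most $km$ vertices and maximum degree at most $D$ can be placed in distinct cells of a $k\times m$ array, in polynomial time, so that $(r(u),c(v))$ is empty for all adjacent placed vertices $u,v$.
\end{reminder}

\begin{proof}
Choose $t$ with $(1-p^2)^t\leq\delta/2$, and apply Theorem~\ref{labels}. For all $\alpha,\beta\subseteq[t]$, give type $\alpha$ to $\lfloor\mu(\alpha)k\rfloor$ rows and type $\beta$ to $\lfloor\mu(\beta)m\rfloor$ columns. Leftover rows and columns stay empty.

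If $\alpha\cap\beta=\emptyset$, discard all vertices labeled $(\alpha,\beta)$. Otherwise place as many of them as possible in the cells of row type $\alpha$ and column type $\beta$, and discard the excess. If $u$ and $v$ are adjacent and placed, the cell $(r(u),c(v))$ has the disjoint types $\alpha(u)$ and $\beta(v)$, so it is empty.

It remains to count the discarded vertices. The disjoint pairs $(\alpha,\beta)$ have total probability $(1-p^2)^t$ under $\mu\times\mu$. Every other pair has at least $\mu(\alpha)\mu(\beta)km-\mu(\alpha)k-\mu(\beta)m$ cells. Since $\nu\leq km$, part (b) shows that the number discarded is at most
\[
2^t(D+1)\sqrt{km}+(1-p^2)^t\,km+2^t(k+m)\;\leq\;\left(\frac{\delta}{2}+\frac{2^t(D+3)}{T}\right)km.
\]
Any $T\geq2^{t+1}(D+3)/\delta$ suffices.
\end{proof}

\subsection{Consequences}

The \emph{graph} of a CNF formula joins two variables when they share a clause. Call the formula \emph{$D$-sparse} if this graph has maximum degree at most $D$. We assume that no clause is repeated and that no clause mentions a variable twice. A $D$-sparse formula on $\nu$ variables then has $O_D(\nu)$ clauses, each of width at most $D+1$.

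\begin{lemma}\label{sparse}
Under SETH, for every $\eta>0$ there is a $D$ such that satisfiability of $D$-sparse formulas cannot be decided in $O(2^{(1-\eta)\nu})$ time.
\end{lemma}

\begin{proof}
The Sparsification Lemma (\cite{IPZ01}; see also~\cite{DHMTW14}) says the following. For all $w$ and $\gamma>0$, a $w$-CNF can be written in $2^{\gamma\nu}\poly(\nu)$ time as a disjunction of at most $2^{\gamma\nu}$ $w$-CNFs on the same variables, in each of which every variable occurs $O_{w,\gamma}(1)$ times. If the present lemma failed for some $\eta\in(0,1)$, taking $\gamma=\eta/2$ would solve $w$-SAT in $2^{(1-\eta/2)\nu}\poly(\nu)$ time for every $w$.
\end{proof}

In all our reductions we try every assignment to the discarded variables. We skip an assignment if it falsifies a clause outright. Otherwise we delete the satisfied clauses and the false literals, which leaves a \emph{residual formula} $\psi$ on the placed variables. The original formula is satisfiable if and only if some residual formula is.

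We start with subspaces, where the layout applies most directly.

\begin{reminder}{Theorem~\ref{subspace}}
Under SETH, for regular $k=k(n)$ with $T(\eps)\leq k\leq n-T(\eps)$, Subspace Detection cannot be solved in $O(2^{(1-\eps)k(n-k)})$ time.
\end{reminder}

\begin{proof}
We may assume $\eps\leq1/2$. Put $\delta=\eps/8$, take $D$ from Lemma~\ref{sparse} with $\eta=\eps/2$, and take $T\geq1/\delta$ as in Lemma~\ref{layout}. Given a $D$-sparse formula with a large number $\nu$ of variables, write $m=n-k$ and choose the least $n$ with $k,m\geq T$ and $km\geq\nu$. When $n$ grows by one, exactly one of $k$ and $m$ grows by one. Hence $km\leq(1+\delta)\nu$.

Lay out the graph of the formula in a $k\times m$ array, and let $\psi$ be a residual formula. The variables of a clause $C$ lie in distinct rows. Let $u_C\in\F_2^k$ be the indicator vector of these rows. Define $A$ to be the set of all $(u,y)\in\F_2^k\times\F_2^m$ such that
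\begin{enumerate}
\item $u\neq0$;
\item if $u$ is the $i$th unit vector, then $y_j=0$ for every empty cell $(i,j)$;
\item for every clause $C$ of $\psi$ with $u_C=u$, the assignment $v\mapsto y_{c(v)}$ satisfies $C$.
\end{enumerate}

By the first condition, a $k$-dimensional subspace of $A\cup\{0\}$ projects bijectively onto $\F_2^k$. So it has the form $U_H=\{(u,uH):u\in\F_2^k\}$ for a $k\times m$ matrix $H$. The second condition holds throughout $U_H$ exactly when $H$ vanishes on the empty cells. For such an $H$, a clause $C$, and a variable $v$ of $C$, the layout gives
\[
(u_CH)_{c(v)}=\sum_{v'\in C}H_{r(v'),c(v)}=H_{r(v),c(v)}.
\]
The third condition therefore says that $v\mapsto H_{r(v),c(v)}$ satisfies every clause. Thus $A\cup\{0\}$ contains a $k$-dimensional subspace if and only if $\psi$ is satisfiable.

There are at most $2^{\delta km}$ instances. Each is built in $2^n\poly(n)$ time, and $n=k+m\leq2\delta km$. The supposed algorithm would therefore decide the formula in time
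\[
O\big(2^{(1-\eps+\delta)km}\big)\leq O\big(2^{(1-\eps+2\delta)\nu}\big)\leq O\big(2^{(1-\eps/2)\nu}\big),
\]
contrary to the choice of $D$.
\end{proof}

In a general group we need substitutes for the two parts of the vector $(u,y)$. For $y$ we use the standard packing of digits into integers, with room left for carries. Some care is needed here. Leaving room for $k$ summands would make the digit length depend on $k$. The degree of the graph to be laid out would then depend on $k$, and we could not ensure $k\geq T$. We avoid this circularity because only sums of a few rows ever have to be decoded. Longer sums need only reveal which rows they contain.

For a set $E$ in a group, let $wE$ denote the set of all sums of $w$ elements of $E$, with repetition allowed.

\begin{lemma}\label{digits}
For all $w\geq1$ and $\delta\in(0,1)$ there is a $b$ such that the following holds for every $k$ and every abelian group $G$ of order $N\geq N_0(w,\delta,k)$. Either $G$ has a subgroup $\F_2^n$ of index $O_k(1)$, or there are elements $g_1,\ldots,g_k\in G$ and $m=\lfloor(1-\delta)(\log N)/b\rfloor$ sets $E_1,\ldots,E_m\subseteq G$, each of size $2^b$ and containing $0$, such that:
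\begin{enumerate}
\item[(a)] a sum $y_1+\cdots+y_m$ with $y_j\in wE_j$ determines every $y_j$;
\item[(b)] with $E=E_1+\cdots+E_m$, the sets $\sum_ic_ig_i+2kE$ for $c\in\{0,1,2\}^k$ are pairwise disjoint.
\end{enumerate}
The construction and the decoding in (a) take $\poly(\log N)$ time.
\end{lemma}

\begin{proof}
Write $G=\prod_s\Z_{q_s}$ with all $q_s\geq2$, and let $K=2k\cdot3^k$. We first find the $g_i$ together with a box $P=\prod_s\{0,\ldots,q'_s-1\}$. We set $q'_s=q_s$ except where stated otherwise.
\begin{itemize}
\item Suppose some factor, say the first, has order at least $K$. Put $q'_1=\lfloor q_1/K\rfloor$, and let $g_i$ be the element $2kq'_1\cdot3^{i-1}$ of that factor.
\item Otherwise, suppose at least $k$ factors have order at least $3$. Let the $g_i$ generate $k$ such factors, and put $q'_s=1$ for these factors.
\item Otherwise the factors of order $2$ form a subgroup of index at most $K^k$, and we are done.
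\end{itemize}
In the first two cases $|P|\geq N/(2K)^k$, and (b) holds with $P$ in place of $E$. Indeed, in the first case the $3^k$ sets project to disjoint intervals of $\{0,\ldots,q_1-1\}$. In the second case, $c$ can be read from the $k$ reserved coordinates.

Next we cut $P$ into \emph{digits}. Put $\gamma=\delta/4$, choose an integer $a\geq1$ with $\log w\leq\gamma a$, and set $B=w2^a$ and $Q=B^{\lceil1/\gamma\rceil}$. A factor with $1<q'_s<Q$ contributes the single digit $\{0,\ldots,q'_s-1\}$. A factor with $q'_s\geq Q$ contributes the digits
\[
\{0,B^i,2B^i,\ldots,(2^a-1)B^i\},\qquad 0\leq i<\lfloor\log_Bq'_s\rfloor.
\]
A sum of one element from each digit lies in $P$. If we add $w$ elements from each digit, no carry or wraparound occurs in a factor of the second kind, so the total determines the contribution of each digit.

Say that a digit with $z$ elements holds $\log z$ bits. No digit holds more than $\log Q$ bits. For $q'_s\geq Q$ we have $a\lfloor\log_Bq'_s\rfloor\geq(1-\gamma)^2\log q'_s$, so the digits together hold at least $(1-2\gamma)\log|P|$ bits.

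Let $b=\lceil(\log Q)/\gamma\rceil$, which does not depend on $k$. Gather the digits greedily into bundles holding between $b$ and $(1+\gamma)b$ bits, leaving fewer than $b$ bits unused. For large $N$ this gives at least $(1-4\gamma)(\log N)/b\geq m$ bundles. Let $E_j$ consist of $0$ and $2^b-1$ other elements of the sumset of the digits in the $j$th bundle. Then (a) follows from the decoding of digits, and (b) follows from $E\subseteq P$.
\end{proof}

\begin{lemma}\label{cubes}
For all $D$ and $\delta\in(0,1/2)$ there is a $k_0$ such that the following holds for every fixed $k\geq k_0$. Suppose we are given an abelian group $G$ of sufficiently large order $N$ and a $D$-sparse formula with $\nu\leq(1-2\delta)k\log N$ variables. In $O(N^{\delta k+3})$ time we can produce at most $N^{\delta k}$ sets $A\subseteq G\setminus\{0\}$, each a disjoint union of classes $A_I$ for $\emptyset\neq I\subseteq[k]$, such that:
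\begin{itemize}
\item if the formula is satisfiable, then for one of the sets there are $h_1,\ldots,h_k$ with $h_I\in A_I$ for all $I\neq\emptyset$;
\item if the formula is unsatisfiable, then none of the sets contains a rooted $k$-cube.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{digits} with $w=D+1$, and let $k_0$ be the threshold of Lemma~\ref{layout} for degree $bD$ and loss $\delta$.

Suppose first that $G$ has a subgroup $\F_2^n$ of index $O_k(1)$. Then $\nu\leq k(n-k)\leq k\log N$, and we use the sets from the proof of Theorem~\ref{subspace} inside this subgroup. The class $A_I$ consists of the points $(u,y)\in A$ for which $u$ is the indicator of $I$. A rooted $k$-cube in $A$ is precisely a basis of a $k$-dimensional subspace of $A\cup\{0\}$, and the rows of $H$, preceded by the unit vectors, give a basis with $h_I\in A_I$. So both claims hold.

Now take $g_i$ and $E_j$ as in Lemma~\ref{digits}. For large $N$ we have $m\geq k_0$ and $\nu\leq kmb\leq k\log N$. Split the variables into at most $km$ blocks of size $b$, padding the last block. Join two blocks when a clause meets both. This graph has degree at most $bD$, so we can lay it out in a $k\times m$ array. The discarded blocks have at most $2^{\delta kmb}\leq N^{\delta k}$ assignments. We build one set for each residual formula $\psi$.

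Identify each $E_j$ with $\{0,1\}^b$ in any fixed way, and define
\[
R_i=\Big\{g_i+\sum_{j=1}^my_j\ :\ y_j\in E_j,\text{ and }y_j=0\text{ if cell }(i,j)\text{ is empty}\Big\},
\qquad R_I=\sum_{i\in I}R_i.
\]
By (a), choosing $h_i\in R_i$ for all $i$ is the same as choosing values for all placed blocks. We have $R_I\subseteq g_I+kE\subseteq g_I+2kE$. So by (b) the sets $R_I$ are pairwise disjoint, and $0\notin R_I$ for $I\neq\emptyset$.

A clause $C$ of $\psi$ meets at most $w$ blocks. They lie in distinct rows, which form a set $I(C)$. For $y\in R_{I(C)}$, use (a) to write $y-g_{I(C)}=\sum_jy_j$ with $y_j\in wE_j$. If a block of $C$ occupies cell $(i,j)$, then all other rows of $I(C)$ are empty in column $j$. Hence $y_j$ is the contribution of row $i$ alone. In particular $y_j\in E_j$, and we read it as the value of that block. We say that $y$ \emph{satisfies} $C$ if these values do. Let
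\[
A_I=\{y\in R_I: y\text{ satisfies every clause }C\text{ with }I(C)=I\},\qquad A=\bigcup_{I\neq\emptyset}A_I.
\]
These sets can be computed in $O(N^3)$ time by repeated sumsets. A choice of $h_i\in R_i$ satisfies $\psi$ if and only if $h_I\in A_I$ for all $I\neq\emptyset$. This proves the first claim.

For the second claim, let $h_1,\ldots,h_k$ be any rooted cube in $A$, with $h_i\in R_{I_i}$. For $i\neq i'$, the sum $h_i+h_{i'}$ lies in $g_{I_i}+g_{I_{i'}}+2kE$, and it also lies in some $R_I$. By (b), the indicator vectors of $I_i$ and $I_{i'}$ add up to that of $I$, so $I_i\cap I_{i'}=\emptyset$. But $k$ disjoint nonempty subsets of $[k]$ must be singletons. After reordering, we thus have $h_i\in R_i$ for all $i$. Then $h_I\in R_I\cap A=A_I$ for all $I\neq\emptyset$, and $\psi$ is satisfiable.
\end{proof}

\begin{reminder}{Theorem~\ref{gowers}}
Under SETH, for $k\geq k_0(\eps)$ and any dense family of groups, neither computing the $U^k$ norm of a $\{0,1\}$-valued or $\{-1,1\}$-valued function nor detecting a rooted $k$-cube can be done in $O(N^{(1-\eps)k})$ time.
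\end{reminder}

\begin{proof}
We first show that constantly many norm computations per set distinguish the two cases of Lemma~\ref{cubes}. This is the usual inclusion--exclusion over color classes. Add the class $A_\emptyset=\{0\}$, so that there are $2^k$ disjoint classes. Call a tuple $(x,h_1,\ldots,h_k)$ \emph{rainbow} if its $2^k$ vertices $x+h_I$ meet every class. In that case each class contains exactly one vertex.

Let $\sigma\in\{0,-1\}$, according to the range we want. For a family $\mathcal{T}$ of subsets of $[k]$, let $f_{\mathcal T}$ equal $1$ on $\bigcup_{I\in\mathcal T}A_I$ and $\sigma$ elsewhere. We claim that
\begin{equation}\label{rainbow}
\sum_{\mathcal T}(-1)^{2^k-|\mathcal T|}S_k(f_{\mathcal T})=(1-\sigma)^{2^k}\cdot\#\{\text{rainbow tuples}\}.
\end{equation}
If a tuple misses the class $A_I$, its contributions cancel in pairs upon adding or removing $I$ from $\mathcal T$. A rainbow tuple contributes $\sum_{\mathcal T}(-\sigma)^{2^k-|\mathcal T|}=(1-\sigma)^{2^k}$. This proves \eqref{rainbow}.

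If the formula is satisfiable, the tuple $(0,h_1,\ldots,h_k)$ from Lemma~\ref{cubes} is rainbow. Conversely, a rainbow tuple has $x+h_J=0$ for some $J$, and all its other vertices lie in $A$. Put $h'_i=-h_i$ for $i\in J$ and $h'_i=h_i$ otherwise. Then $h'_I=x+h_{I\triangle J}\in A$ for all $I\neq\emptyset$. So $A$ contains a rooted cube, and the formula is satisfiable.

For the running time, assume $\eps\leq1/2$ and put $\delta=\eps/8$. Take $D$ from Lemma~\ref{sparse} with $\eta=\eps/2$, and take $k_0\geq6$ as in Lemma~\ref{cubes}. Given a $D$-sparse formula on $\nu$ variables, let $\ell=\lceil\nu/((1-2\delta)k)\rceil$, and find a group in the family with $\ell\leq\log N\leq(1+o(1))\ell$. An $O(N^{(1-\eps)k})$-time algorithm for either problem would decide the formula in time
\[
O\big(N^{(1-\eps+\delta)k}\big)=2^{\left(\frac{1-7\eps/8}{1-\eps/4}+o(1)\right)\nu}.
\]
The fraction is less than $1-\eps/2$, which contradicts the choice of $D$.
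\end{proof}

\section{Hardness of Optimizing over Stabilizer States}\label{sec:stab}

We now store variables in the edges of a complete graph, so that every clause becomes an induced matching.

\begin{lemma}\label{pairs}
Fix $D$ and $\delta>0$, and let $n$ be sufficiently large. Given a graph with at most $n^2/2$ vertices and maximum degree at most $D$, we can in polynomial time discard at most $\delta n^2$ vertices and assign distinct pairs $\{i,j\}\subseteq[n]$ to the others, with the following property. The pairs of two adjacent vertices are disjoint, and none of the four pairs joining them is assigned to any vertex.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{labels} with $t$ such that $(1-p^2)^t\leq\delta$. Give type $\alpha$ to $n_\alpha=\lfloor\mu(\alpha)n\rfloor$ points of $[n]$. Each label $(\alpha,\beta)$ with $\alpha\cap\beta\neq\emptyset$ receives its own supply of pairs whose endpoints have types $\alpha$ and $\beta$. If $\alpha=\beta$, it receives all $\binom{n_\alpha}{2}$ such pairs. If $\alpha\neq\beta$, the labels $(\alpha,\beta)$ and $(\beta,\alpha)$ receive $\lfloor n_\alpha n_\beta/2\rfloor$ pairs each. Either way the supply has size at least $\mu(\alpha)\mu(\beta)n^2/2-2n$.

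Assign pairs to vertices from the supplies of their labels while possible, and discard the remaining vertices. For large $n$, their number is at most
\[
2^t(D+1)n+(1-p^2)^t\,n^2/2+4^t\cdot2n\;\leq\;\delta n^2.
\]
Let $u$ and $v$ be adjacent and assigned. An endpoint of $u$'s pair and an endpoint of $v$'s pair have nonempty, disjoint types. So they are different points, and the pair they form belongs to no supply.
\end{proof}

We use the standard description of stabilizer states~\cite{DD03,VdN10}. Up to a scalar, they are exactly the vectors
\begin{equation}\label{form}
\sum_{x\in X}\mathrm{i}^{\,l(x)}(-1)^{q(x)}|x\rangle,
\end{equation}
where $X\subseteq\F_2^n$ is an affine subspace, $l$ is a linear form over $\F_2$ with values read in $\{0,1\}$, and $q$ is a polynomial of degree at most two over $\F_2$.

\begin{reminder}{Theorem~\ref{stab}}
Under SETH, time $2^{(1/2-\eps)n^2}L^{O(1)}$ does not suffice to (1) decide whether $\langle s|W|s\rangle\geq0$ for all stabilizer states, (2) approximate $\max_s\langle s|\rho|s\rangle$ within $8^{-n}$, or (3) decide membership in the stabilizer polytope.
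\end{reminder}

\begin{proof}
Assume $\eps<1/2$. Take $D$ from Lemma~\ref{sparse} with $\eta=\eps$, and put $\delta=\eps/4$. Given a $D$-sparse formula on $\nu$ variables, let $n=\lceil\sqrt{2\nu}\rceil$ and apply Lemma~\ref{pairs} to its graph. We will decide each residual formula with $2^{O(n)}$ calls to any one of the three tasks, on inputs of length $2^{O(n)}$, and $2^{O(n)}$ further time. The total time would then be
\[
2^{(1/2-\eps+\delta)n^2+O(n)}=2^{(1-3\eps/2+o(1))\nu},
\]
contrary to the choice of $D$.

Fix a residual formula $\psi$ with $M$ clauses. Let $Z\subseteq\F_2^n$ consist of the unit vectors $e_i$ and the vectors $e_i+e_j$ for all unassigned pairs $\{i,j\}$. For a set $S$ of variables of one clause, let $x(S)$ be the indicator vector of the union of their pairs. Let $a^C$ be the assignment to the variables of $C$ that falsifies $C$.

Consider a stabilizer state $s$ whose amplitude $s_0$ at the zero vector is nonzero, and put $\tau_x=s_x/s_0$. By \eqref{form}, $\tau_x\in\{0,\pm1,\pm\mathrm{i}\}$. Define
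\[
V_C=2^{-|C|}\sum_{S\subseteq C}(-1)^{\sum_{v\in S}a^C_v}\,\re\tau_{x(S)},
\qquad
\Lambda=(M+1)\sum_{x\in Z}(1-\re\tau_x)+\sum_CV_C-\frac12.
\]
Always $|V_C|\leq1$. If $\tau_x\neq1$ for some $x\in Z$, then $\re\tau_x\leq0$, and so $\Lambda\geq(M+1)-M-1/2=1/2$.

Suppose instead that $\tau_x=1$ on all of $Z$. Then $X$ contains $0$ and all unit vectors, so $X=\F_2^n$. Moreover $l=0$, and the multilinear form of $q$ has no linear terms. Hence
\[
\tau_x=(-1)^{\sum_{i<j}z_{ij}x_ix_j},
\]
where $z_{ij}=0$ on the unassigned pairs. Every such $z$ comes from a stabilizer state, with $|s_0|^2=2^{-n}$. View $z$ as an assignment to the variables. By Lemma~\ref{pairs}, the only assigned pairs inside the support of $x(S)$ are those of $S$. So $\tau_{x(S)}=(-1)^{\sum_{v\in S}z_v}$, and
\[
V_C=\prod_{v\in C}\frac{1+(-1)^{a^C_v+z_v}}{2}.
\]
This is $1$ if $z$ falsifies $C$ and $0$ otherwise. Thus $\Lambda+1/2$ is the number of falsified clauses.

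Since $\tau_0=1$, we can write $\Lambda=\sum_x\lambda_x\,\re\tau_x$, where the coefficients $\lambda_x$ are integer multiples of $2^{-D-1}$ and $\kappa:=\sum_x|\lambda_x|$ is at most $\poly(n)$. Let
\[
W=\frac12\sum_x\lambda_x\big(|0\rangle\langle x|+|x\rangle\langle0|\big).
\]
Then $\langle s|W|s\rangle$ equals $|s_0|^2\Lambda$ if $s_0\neq0$, and equals $0$ otherwise. Therefore
\begin{equation}\label{gap}
\min_s\langle s|W|s\rangle=-2^{-n-1}\ \text{ if $\psi$ is satisfiable},\qquad
\min_s\langle s|W|s\rangle\geq0\ \text{ otherwise}.
\end{equation}
This settles task (1).

For task (2), note that $\|W\|\leq\kappa$. So $\rho=(\kappa I-W)/\tr(\kappa I-W)$ is a density matrix, and its denominator is at most $\kappa2^{n+1}$. The two cases of \eqref{gap} give values of $\max_s\langle s|\rho|s\rangle$ on opposite sides of a known interval of length at least $4^{-n-1}/\kappa$. For large $n$ this exceeds $2\cdot8^{-n}$.

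For task (3), we pass from membership to optimization. Suppose a convex body has a membership oracle and lies between two known concentric balls. Then a linear function can be minimized over it within additive error $\theta$, in time polynomial in the dimension, the encoding lengths of the function and the balls, and $\log(1/\theta)$~\cite[Section 4.3]{GLS88}.

Give a Hermitian matrix $\rho$ of trace one the coordinates $\tr(P\rho)$, where $P$ ranges over the $4^n-1$ nonidentity Pauli matrices. Each $(I\pm P)/2^n$ is a mixture of stabilizer states. So the stabilizer polytope contains all signed unit vectors, and hence the ball of radius $2^{-n}$ about the origin. It lies in the ball of radius $2^n$. An algorithm for task (3) provides the oracle, since queries that are not positive semidefinite can be rejected directly. Minimizing $\tr(W\rho)$ within $\theta=2^{-n-3}$ now distinguishes the cases of \eqref{gap}, using $2^{O(n)}$ queries of length $2^{O(n)}$.
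\end{proof}

\section{Conclusion}

Cubes, subspaces, and stabilizer states are highly structured objects, and the input can probe them only through a limited set of linear forms. We have seen that this restriction costs a sparse formula almost nothing: after a small fraction of the coordinates is fixed to zero, the rest can carry its variables one for one. Under SETH, this fixes the leading constant in all three exponents. Several questions remain.

\begin{enumerate}
\item How large is the lower-order term for Gowers norms? Theorem~\ref{gowers} is consistent with an exponent of $k-1$, and also with an exponent of $k-\sqrt{k}$.

\item Is it equally hard to \emph{detect} a nondegenerate Hilbert cube, or an affine subspace, when no vertex is prescribed? We proved hardness for counting such cubes and for detecting rooted ones. Our sets may contain many unrooted cubes even when the formula is unsatisfiable.

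\item Does part (2) of Theorem~\ref{stab} hold for pure states? Similarly, does finding the quadratic polynomial nearest to a Boolean function require $2^{(1/2-o(1))n^2}$ time? Our observable examines only $O(n^2)$ amplitudes, and both questions seem to call for constraints that are spread much more widely.
\end{enumerate}

\end{document}
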